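\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}

\title[Amenable fibres and non-vanishing]{Amenable fibres and non-vanishing on K\"ahler topologically hyperbolic manifolds}
\author{Claude}
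\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a K\"ahler topologically hyperbolic manifold of dimension $m$. We show that the general fibre of a non-trivial fibration of $M$ has non-amenable image in $\pi_1(M)$. We deduce that $K_M\otimes E\otimes L$ has a non-zero section whenever $E$ is Nakano semi-positive and the line bundle $L$ has Iitaka dimension at least $m-1$, and this range is optimal. Combined with the recent solution of the abelianity conjecture, the result on fibrations also shows that $M$ is projective and of general type. Finally, we extend the scalar curvature bound of Bei, Diverio and Trapani to all projective manifolds with pseudoeffective canonical class, and show that only Ricci-flat metrics attain it.
\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{Gro91} called a compact K\"ahler manifold \emph{K\"ahler hyperbolic} when some K\"ahler form has a bounded primitive on the universal cover. In \cite{BDET} the K\"ahler class was replaced by a nef and big one, which gives the \emph{weakly K\"ahler hyperbolic} manifolds. Bei, Diverio and Trapani \cite{BDT} then removed positivity altogether. A compact K\"ahler manifold $M$ of dimension $m$ is \emph{K\"ahler topologically hyperbolic} if it carries a closed real $2$-form $\alpha$ which has a bounded primitive on the universal cover and satisfies $\int_M\alpha^m\neq0$.

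The main theorem of \cite{BDT} says that on such a manifold $h^0(M,K_M\otimes E)=\chi(M,K_M\otimes E)>0$, provided $E$ is Nakano positive on an open set of full measure. How much of this positivity is needed? Our first result shows that one point is enough, and that for non-vanishing one may lose a direction at every point.

\begin{thm}[Cf. Theorem \ref{nonvan}]\label{A}
Let $M$ be a K\"ahler topologically hyperbolic manifold of dimension $m$, and let $E\to M$ be a Nakano semi-positive Hermitian holomorphic vector bundle.
\begin{enumerate}
\item If $E$ is Nakano positive at one point, then
$$h^0(M,K_M\otimes E)=\chi(M,K_M\otimes E)>0.$$
\item If $L$ is any holomorphic line bundle with $\kappa(M,L)\geq m-1$, then
$$H^0(M,K_M\otimes E\otimes L)\neq\{0\}.$$
\end{enumerate}
\end{thm}

No metric or nefness assumption is made on $L$. The bound $m-1$ is optimal for every $m\geq2$, even for semi-ample bundles on K\"ahler hyperbolic manifolds (Remark \ref{sharp}). Eyssidieux \cite{Eys99} and Takayama \cite{Tak01}, building on work of Koll\'ar \cite{Kol95}, proved that $K_M\otimes L$ has a section when $L$ is big and $\pi_1(M)$ is generically large. Under their hypothesis on $\pi_1(M)$ the case $\kappa(M,L)=m-1$ is false (Remark \ref{large}), so this case does depend on hyperbolicity.

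\medskip

Hyperbolicity enters through the first half of the next statement.

\begin{thm}[Cf. Theorems \ref{fibres} and \ref{gentype}]\label{B}
Let $M$ be a K\"ahler topologically hyperbolic manifold.
\begin{enumerate}
\item For every fibration of $M$ with positive-dimensional fibres, the fundamental group of the general fibre has non-amenable image in $\pi_1(M)$.
\item $M$ is projective and of general type.
\end{enumerate}
\end{thm}

In \cite{BDT} it is shown that $M$ is neither uniruled nor bimeromorphic to a manifold with $c_1=0$, while projectivity is left open. Claudon's appendix to that paper proves (2) for surfaces. We derive (2) from (1) and from Campana's abelianity conjecture, which is proved in the recent preprint \cite{OAI26}. Neither Theorem \ref{A} nor Theorem \ref{B}(1) uses that preprint.

\medskip

We then turn to curvature. Let $\tilde\lambda_{0,h}$ denote the bottom of the spectrum of the Laplace--Beltrami operator on the universal cover of $(M,h)$. By \cite[Theorem 1.2]{BDT}, every K\"ahler metric on a weakly K\"ahler hyperbolic manifold satisfies $\min\scal_h\leq-4\tilde\lambda_{0,h}$. It turns out that no hyperbolicity is required.

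\begin{thm}[Cf. Theorem \ref{scal}]\label{C}
Let $M$ be a projective manifold with $K_M$ pseudoeffective. Then every K\"ahler metric $h$ on $M$ satisfies
$$\min_M\scal_h\leq-4\tilde\lambda_{0,h},$$
with equality if and only if $h$ is Ricci-flat.
\end{thm}

By Theorem \ref{B}(2), the inequality therefore holds, and is strict, on every K\"ahler topologically hyperbolic manifold. For spin manifolds of real dimension $n$ with a suitable index obstruction, the better constant $4n/(n-1)$ is known \cite{Dav03,WZ24,BC26}. In particular, \cite{BC26} covers the K\"ahler topologically hyperbolic manifolds that are virtually spin. Theorem \ref{C} needs neither a spin structure nor a topological hypothesis.

\medskip

Some natural statements remain out of our reach. We do not prove that $\chi(M,K_M)>0$ for K\"ahler topologically hyperbolic $M$, and we do not treat nef bundles of numerical dimension $m-1$ and smaller Iitaka dimension (Question \ref{open}). Nor do we claim that the constant $4$ in Theorem \ref{C} is optimal when $\tilde\lambda_{0,h}>0$: for ball quotients the ratio is $4(m+1)/m$.

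\section{Background on hyperbolic classes and $L^2$ Hodge theory}

Manifolds and coverings are connected unless otherwise stated. Throughout, $(M,h)$ is a compact K\"ahler manifold of dimension $m\geq1$, with K\"ahler form $\omega$, universal cover $\tilde M$ and fundamental group $\Gamma$. An object on $M$ and its lift to a covering are denoted by the same letter.

A class in $H^2(M,\R)$ is \emph{hyperbolic} if its representatives have bounded primitives on $\tilde M$. Hyperbolic classes pull back to hyperbolic classes. Hence a K\"ahler modification of a K\"ahler topologically hyperbolic manifold is again K\"ahler topologically hyperbolic, and it has the same fundamental group.

Let $E\to M$ be a Hermitian holomorphic vector bundle and let $\hat M\to M$ be a Galois covering, possibly trivial. We say that $E$ has a \emph{gap in degree $q$} on $\hat M$ if there is $c>0$ such that
$$\|\db v\|^2+\|\db^*v\|^2\geq c\|v\|^2\qquad\text{for all }v\in\Omega^{m,q}_c(\hat M,E).$$
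Since $\hat M$ is complete, this means that $0$ is not in the spectrum of the Hodge--Kodaira Laplacian $\Delta_{m,q}$. For $\hat M=M$ it means that $H^q(M,K_M\otimes E)=0$.

For $q\geq1$ we write $v=u\wedge\omega^q/q!$, where $u$ is a section of the holomorphic bundle $\Omega^{m-q}_M\otimes E$. Up to a constant of modulus one, $u$ is the Hodge dual of $v$, so $|u|=|v|$. The Bochner--Kodaira--Nakano identity \cite[Chapter VII]{Dem} then reads
\begin{equation}\label{BKN}
\|\db v\|^2+\|\db^*v\|^2=\|\db u\|^2+\int_{\hat M}\QQ_E(u)\dvol,
\end{equation}
where $\QQ_E(u)=\langle[i\Theta(E),\Lambda]v,v\rangle$. The Hermitian form $\QQ_E$ is semi-positive if $E$ is Nakano semi-positive, and positive definite at the points where $E$ is Nakano positive. If $L$ is a line bundle whose curvature has eigenvalues $\gamma_1,\dots,\gamma_m$ in an orthonormal coframe $dz_1,\dots,dz_m$, then on $E\otimes L$-valued forms
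\begin{equation}\label{QL}
\QQ_{E\otimes L}(u)=\QQ_E(u)+\sum_{|I|=m-q}\Big(\sum_{j\notin I}\gamma_j\Big)|u_I|^2.
\end{equation}

The following is contained in the proofs of \cite[Theorem 7.1 and Proposition 7.3]{BDT}, which adapt \cite{Gro91}.

\begin{prop}\label{GVW}
Let $M$ be K\"ahler topologically hyperbolic. If $E$ has a gap on $\tilde M$ in every degree $q\geq1$, then $\chi(M,K_M\otimes E)>0$.
\end{prop}

\begin{proof}
Let $\alpha=d\beta$ on $\tilde M$, with $\beta$ bounded and $\int_M\alpha^m\neq0$. Twisting the Dirac operator on $E$-valued $(m,\bullet)$-forms by the connection $d+is\beta$ changes it by an operator of norm $O(s)$. The $L^2$-index of the twisted operator is a polynomial in $s$, whose coefficient of $s^m$ is a non-zero multiple of $\int_M\alpha^m$. So the twisted operator has a kernel for small $s\neq0$, and $0$ is in the spectrum of some $\Delta_{m,q}$. By hypothesis $q=0$.

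The non-zero spectrum of $\Delta_{m,0}$ is contained in that of $\Delta_{m,1}$. Thus $0$ is an isolated point of the spectrum of $\Delta_{m,0}$, hence an eigenvalue. Atiyah's theorem \cite{Ati76} gives $\chi(M,K_M\otimes E)=\dim_\Gamma\ker\Delta_{m,0}>0$.
\end{proof}

\section{Amenable fibres and birational geometry}

A \emph{fibration} is a surjective holomorphic map with connected fibres onto a normal compact complex space. Meromorphic fibrations are made holomorphic by a K\"ahler modification of the source.

\begin{thm}\label{fibres}
Let $f\colon M\to Y$ be a fibration with $\dim Y=k$. Suppose that the image $N\subset\Gamma$ of the fundamental group of the general fibre is amenable. Then $[\alpha]^{k+1}=0$ for every hyperbolic class $[\alpha]\in H^2(M,\R)$. In particular, if $M$ is K\"ahler topologically hyperbolic, then $k=m$.
\end{thm}

Modifications of manifolds are injective on cohomology. After modifying $Y$ and $M$ away from the general fibre, we may therefore assume that $Y$ is smooth and that $f$ is a submersion over the complement of a simple normal crossing divisor $D$. The group $N$ is finitely generated. It is normal by the homotopy sequence over $Y\setminus D$, because $\pi_1(f^{-1}(Y\setminus D))\to\Gamma$ is onto. Set
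$$G=\Gamma/N,\qquad\hat M=\tilde M/N.$$

The proof rests on two lemmas. The first begins with the averaging used for amenable fundamental groups in \cite{Ked09,BKS}. The second is a familiar step in the construction of Shafarevich maps \cite{Kol95}.

\begin{lem}\label{prim}
There is a non-empty $G$-invariant affine space $\mathcal P$ of smooth primitives of $\alpha$ on $\hat M$, any two of which differ by an exact form.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the set of real $L^\infty$ one-forms $\beta$ on $\tilde M$ such that $\|\beta\|_\infty\leq C$ and $d\beta=\alpha$ as currents. For large $C$ it is non-empty, convex, weak-$*$ compact and $\Gamma$-invariant. As $N$ is amenable, the set $\mathcal B^N$ of $N$-fixed points is non-empty. Its elements descend to $\hat M$, and $G$ acts on it.

Let $\mathcal A$ be the set of currents $\beta$ on $\hat M$ with $d\beta=\alpha$, modulo exact currents. It is an affine space over $H^1(\hat M,\R)=\Hom(N,\R)$, which is finite-dimensional, and $G$ acts on it by affine maps. The image $\mathcal K$ of $\mathcal B^N$ in $\mathcal A$ is convex and $G$-invariant. It is also bounded, since by Poincar\'e duality a class in $H^1(\hat M,\R)$ is determined by its pairings with finitely many compactly supported closed forms.

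The barycentre of $\mathcal K$, taken with respect to Lebesgue measure on its affine span, is therefore fixed by $G$. By de Rham's theorem this point of $\mathcal A$ has smooth representatives. We let $\mathcal P$ be the set of all of them.
\end{proof}

\begin{lem}\label{finite}
Every point of $Y$ has a connected neighbourhood $U$ such that $\pi_1(f^{-1}(U))\to G$ has finite image.
\end{lem}

\begin{proof}
Take a polydisc $U$ in which $D=\{y_1\cdots y_l=0\}$. The group $\pi_1(f^{-1}(U\setminus D))$ surjects onto $\pi_1(f^{-1}(U))$. Its map to $G$ kills the fibre group, so it factors through $\pi_1(U\setminus D)=\Z^l$.

For each $j$, some irreducible component of the divisor $\{y_j\circ f=0\}$ dominates $\{y_j=0\}$. A small loop around a general point of this component is trivial in $f^{-1}(U)$, and it maps to a positive multiple of the $j$-th generator of $\Z^l$. Hence the image in $G$ is abelian and generated by $l$ elements of finite order.
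\end{proof}

We now patch the primitives together, by a variant of the \v{C}ech--de Rham formula in the appendix of \cite{BDT}.

\begin{proof}[Proof of Theorem \ref{fibres}]
Cover $Y$ by finitely many sets $U_i$ as in Lemma \ref{finite}, and choose a subordinate partition of unity $\rho_i$ with no $\rho_i$ identically zero. Let $I$ be the set of pairs $a=(i,V)$, where $V$ is a connected component of the preimage of $f^{-1}(U_i)$ in $\hat M$. Define $\chi_a$ to be the pull-back of $\rho_i$ on $V$, and zero elsewhere. By Lemma \ref{finite}, $G$ acts on $I$ with finite stabilizers, and $(\chi_a)_{a\in I}$ is an equivariant, locally finite partition of unity with compact supports.

By averaging over the stabilizers, we can choose an equivariant family $(\beta_a)_{a\in I}$ in $\mathcal P$. Let $g_{ab}$ be the unique function on $\hat M$ such that
$$dg_{ab}=\beta_a-\beta_b,\qquad\int_{\hat M}\chi_a\,g_{ab}\dvol=0.$$
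By uniqueness the family $(g_{ab})$ is equivariant too. Therefore
$$\eta=\sum_a\chi_a\beta_a+\sum_{a,b}g_{ab}\,\chi_b\,d\chi_a$$
descends to $M$. Since $\sum\chi_b=1$ and $\sum d\chi_a=0$, we have
$$\sum_a d\chi_a\wedge\beta_a=\sum_{a,b}\chi_b\,d\chi_a\wedge dg_{ab},$$
and it follows that
$$\alpha-d\eta=\sum_{a,b}g_{ab}\,d\chi_a\wedge d\chi_b.$$
At any given point, all the covectors $d\chi_a$ are pulled back from the cotangent space of $Y$, which has real dimension $2k$. So $(\alpha-d\eta)^{k+1}$ vanishes identically.
\end{proof}

\begin{cor}\label{proj}
Let $M$ be K\"ahler topologically hyperbolic. Then $\pi_1(M)$ is generically large. If the algebraic dimension of $M$ is at least $m-1$, then $M$ is projective.
\end{cor}

\begin{proof}
The general fibre of the $\Gamma$-reduction \cite{Cam94,Kol95} has finite image in $\Gamma$, so it is a point by Theorem \ref{fibres}. This is the first assertion.

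If the algebraic dimension were $m-1$, the general fibre of the algebraic reduction would be an elliptic curve \cite[Theorem 12.4]{Uen75}, contradicting Theorem \ref{fibres}. Thus $M$ is K\"ahler and Moishezon, hence projective.
\end{proof}

For the next theorem we need two further results. By Campana \cite[\S\S3 and 5]{Cam04}, every compact K\"ahler manifold has a meromorphic fibration, its \emph{core}, whose very general fibre is special, and which is bimeromorphic only if the manifold is of general type. By \cite[Theorem 1.1]{OAI26}, the fundamental group of a special compact K\"ahler manifold is virtually abelian.

\begin{thm}\label{gentype}
Every K\"ahler topologically hyperbolic manifold is projective and of general type.
\end{thm}

\begin{proof}
Make the core holomorphic. Its very general fibre is smooth, K\"ahler and special, so it has amenable fundamental group. By Theorem \ref{fibres} the core is bimeromorphic. Hence $M$ is of general type, and it is projective because it is K\"ahler and Moishezon.
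\end{proof}

\begin{rem}
Conjecture 4.13 of \cite{BDT}, which says that $M$ is not special, already follows from \cite{OAI26} and the non-amenability of $\Gamma$ \cite[Proposition 4.2]{BDT}. What Theorem \ref{fibres} adds is the passage from $M$ to the fibres of its core.
\end{rem}

\section{Spectral gaps on Galois coverings}

No hyperbolicity is assumed in this section. We fix a Galois covering $\hat M\to M$ with deck group $G$, and write $\hat A$ for the preimage of a subset $A\subset M$.

\begin{thm}\label{gap}
Let $E\to M$ be Nakano semi-positive.
\begin{enumerate}
\item If $E$ is Nakano positive at one point, then it has a gap on $\hat M$ in every degree $q\geq1$.
\item Let $g\colon M\to\PP^{m-1}$ be a surjective holomorphic map, and let $L$ be a Hermitian line bundle whose curvature is a positive multiple of $g^*\omega_{FS}$. Then $E\otimes L$ has a gap on $\hat M$ in every degree $q\geq2$. It also has a gap in degree $1$ if the fundamental group of a component $F$ of a general fibre of $g$ has non-amenable image in $G$.
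\end{enumerate}
\end{thm}

In place of the full measure argument of \cite[Theorem 5.1]{BDT}, we use a standard quantitative form of the identity theorem.

\begin{lem}\label{uc}
Let $V\to M$ be a Hermitian holomorphic vector bundle and $A\subset M$ a non-empty open set. There is $C>0$ such that
$$\|u\|^2\leq C\big(\|\db u\|^2+\|u\|^2_{L^2(\hat A)}\big)\qquad\text{for all }u\in C_c^\infty(\hat M,V).$$
\end{lem}

\begin{proof}
Choose connected open sets $\Omega\Subset\Omega'\Subset\hat M$ such that $\Omega$ maps onto $M$. Each point lies in at most $\ell$ translates of $\Omega'$, for some $\ell$. We claim that, for some $C'$ and all $u$,
$$\|u\|^2_{L^2(\Omega)}\leq\frac1{2\ell}\|u\|^2_{L^2(\Omega')}+C'\big(\|\db u\|^2_{L^2(\Omega')}+\|u\|^2_{L^2(\Omega'\cap\hat A)}\big).$$
Otherwise there are sections $u_j$, bounded in $L^2(\Omega')$, with $\|u_j\|_{L^2(\Omega)}=1$, such that $\db u_j\to0$ in $L^2(\Omega')$ and $u_j\to0$ in $L^2(\Omega'\cap\hat A)$. By interior estimates for $\db$ and Rellich's theorem, a subsequence converges in $L^2_{\rm loc}(\Omega')$. The limit is holomorphic, is non-zero, and vanishes on an open set, which is absurd.

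Now sum the claim over the translates of $\Omega$ and absorb the first term on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Write $\QQ$ for $\QQ_E$ in case (1) and for $\QQ_{E\otimes L}$ in case (2). It is semi-positive. By \eqref{BKN} and Lemma \ref{uc}, it suffices to find a non-empty open set $A$ such that
\begin{equation}\label{local}
\int_{\hat A}|u|^2\leq C\int_{\hat A}\big(|\db u|^2+\QQ(u)\big)
\end{equation}
for all $u$ with compact support in $\hat M$. In case (1), a small neighbourhood of the given point will do.

In case (2), let $U$ be a small coordinate ball whose closure consists of regular values of $g$, and let $A$ be a component of $g^{-1}(U)$. For the last assertion we choose $A$ to contain $F$. On $A$ the curvature of $L$ vanishes in the fibre direction, and its other $m-1$ eigenvalues are bounded below by a positive constant. If $q\geq2$, then \eqref{QL} gives $\QQ(u)\geq c|u|^2$ on $A$, and we are done.

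Let $q=1$. The holomorphic form $s=g^*(dy_1\wedge\dots\wedge dy_{m-1})$ spans a holomorphic line subbundle $S\subset\Omega^{m-1}_A$. Let $P$ be the orthogonal projection onto $S\otimes E\otimes L$, and write
$$u=s\otimes w+u_1,\qquad s\otimes w=Pu.$$
Formula \eqref{QL} gives
\begin{equation}\label{u1}
|u_1|^2\leq C\QQ(u).
\end{equation}
Since $S$ is holomorphic, $\db P$ vanishes on $S\otimes E\otimes L$. Hence $s\otimes\db w=P\db u+(\db P)u_1$, and
\begin{equation}\label{dw}
|\db w|^2\leq C\big(|\db u|^2+\QQ(u)\big).
\end{equation}
Let $\xi$ be a unit $(1,0)$-vector tangent to the fibre, and put $R=\Theta(E)(\xi,\bar\xi)$. As $\QQ_E$ is semi-positive,
\begin{equation}\label{R}
|s|^2\langle Rw,w\rangle=\QQ_E(s\otimes w)\leq2\QQ_E(u)+2\QQ_E(u_1)\leq C\QQ(u).
\end{equation}

For $y\in U$, let $F_y=A\cap g^{-1}(y)$. Each component of $\hat F_y$ is a Galois covering of the compact curve $F_y$ with non-amenable deck group. By Brooks's theorem \cite{Bro81,Bro85}, the bottom of its spectrum is positive. The fibres $F_y$ are uniformly bi-Lipschitz to one another, so there is a lower bound $\lambda>0$ independent of $y$. The bundle $L$ is flat on $F_y$. Kato's inequality and the Bochner--Kodaira identity on the curve $\hat F_y$ thus give
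$$\lambda\int_{\hat F_y}|w|^2\leq\int_{\hat F_y}|\nabla w|^2=\int_{\hat F_y}\big(2|\db w|^2+\langle Rw,w\rangle\big),$$
where the derivatives are taken along the fibre. Integrating over $y\in U$ and using \eqref{u1}, \eqref{dw} and \eqref{R}, we obtain \eqref{local}.
\end{proof}

To handle line bundles that are not semi-ample, we need gaps to descend along ramified coverings.

\begin{prop}\label{descent}
Let $p\colon X\to M$ be a finite surjective holomorphic map of compact K\"ahler manifolds. Let $Z$ be an effective divisor on $X$ which is at most the ramification divisor, and let $\hat X$ be a component of $X\times_M\hat M$. Given a Hermitian holomorphic bundle $V\to M$, equip $V'=p^*V\otimes\OO_X(-Z)$ with any Hermitian metric. If $V'$ has a gap in degree $q\geq1$ on $\hat X$, then $V$ has a gap in degree $q$ on $\hat M$.
\end{prop}

\begin{proof}
The map $\hat p\colon\hat X\to\hat M$ is finite, of some degree $d\geq1$. Suppose that $V$ has no gap. For $0<\varepsilon<1$, take a unit vector $v$ in the spectral subspace of $\Delta_{m,q}$ corresponding to $[0,\varepsilon^2]$. Then $\|\db v\|\leq\varepsilon$ and $\|\db^*v\|\leq\varepsilon$.

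Let $\sharp v$ be the $V^*$-valued $(0,m-q)$-form Hodge dual to $v$, so that $v\wedge\sharp v=|v|^2\dvol$ and $|\db\sharp v|=|\db^*v|$. Let $\sigma$ be the canonical section of $\OO_X(Z)$, and set
$$a=\sigma^{-1}\hat p^*v,\qquad b=\sigma\,\hat p^*\sharp v.$$
The pull-back of an $(m,q)$-form is divisible by the Jacobian of $p$, hence by $\sigma$. So $a$ and $b$ are smooth forms with values in $V'$ and in its dual, and
$$\int_{\hat X}a\wedge b=d.$$

Let $\Omega\Subset\hat M$ be an open set mapping onto $M$. If a form $\phi$ lies in the spectral subspace of the Hodge--Kodaira Laplacian for $[0,1]$, elliptic estimates give
$$\sum_{\gamma\in G}\sup_{\gamma\Omega}|\phi|^2\leq C\|\phi\|^2.$$
This applies to $v$, $\db v$ and $\db^*v$. The sets $\hat p^{-1}(\gamma\Omega)$ have uniformly bounded volume, and therefore
$$\|a\|+\|b\|\leq C,\qquad\|\db a\|+\|\db b\|\leq C\varepsilon,$$
with $C$ independent of $\varepsilon$.

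On $\hat X$ the operator $\Delta_{m,q}$ is invertible. Write $a=\db z+a'$, with $z=\db^*\Delta_{m,q}^{-1}a$, so that $\|z\|\leq C$. We have $\db^*a'=0$ and $\db a'=\db a$, so the gap gives $\|a'\|\leq C\varepsilon$. Integrating by parts on the complete manifold $\hat X$, we find
$$d\leq\Big|\int_{\hat X}z\wedge\db b\Big|+\Big|\int_{\hat X}a'\wedge b\Big|\leq C\varepsilon.$$
This is impossible for small $\varepsilon$.
\end{proof}

\section{Semi-positive vector bundles on K\"ahler topologically hyperbolic manifolds}

We can now prove the non-vanishing theorem.

\begin{thm}\label{nonvan}
Let $M$ be K\"ahler topologically hyperbolic and let $E\to M$ be Nakano semi-positive.
\begin{enumerate}
\item If $E$ is Nakano positive at one point, then $h^0(M,K_M\otimes E)=\chi(M,K_M\otimes E)>0$.
\item If $\kappa(M,L)\geq m-1$, then $H^0(M,K_M\otimes E\otimes L)\neq\{0\}$.
\end{enumerate}
\end{thm}

\begin{proof}
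(1) Theorem \ref{gap}(1), applied to the trivial covering, shows that the higher cohomology of $K_M\otimes E$ vanishes. Applied to $\tilde M$ and combined with Proposition \ref{GVW}, it shows that the Euler characteristic is positive.

(2) By Corollary \ref{proj}, $M$ is projective. For some $k\geq1$ there are $m$ sections of $L^k$ defining a dominant rational map $M\dashrightarrow\PP^{m-1}$. Let $\mu\colon M'\to M$ be a log resolution of their base ideal. We obtain a surjective morphism $g\colon M'\to\PP^{m-1}$ and an effective divisor $B$, with simple normal crossing support, such that
$$\mu^*L^k\simeq g^*\OO(1)\otimes\OO(B).$$
Write $B/k=B_0+B_1$, where $B_0$ is the integral part and $B_1$ has coefficients in $[0,1)$. Set
$$L'=\mu^*L\otimes\OO(-B_0),\qquad V=\mu^*E\otimes L'.$$
Since $B_0$ is effective and $\mu_*K_{M'}=K_M$, there is an inclusion
$$H^0(M',K_{M'}\otimes V)\subset H^0(M,K_M\otimes E\otimes L).$$
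We show that the left-hand side is non-zero.

By Kawamata's covering lemma \cite[Proposition 4.1.12]{Laz04}, there are a projective manifold $X$ and a finite surjective map $p\colon X\to M'$ such that $Z=p^*B_1$ is an integral divisor. Along a prime divisor of $X$ with ramification index $e$, the coefficient of $Z$ is an integer smaller than $e$. So $Z$ is at most the ramification divisor.

The line bundle $L''=p^*L'\otimes\OO(-Z)$ satisfies $(L'')^k\simeq(g\circ p)^*\OO(1)$. It therefore has a metric whose curvature is a positive multiple of $(g\circ p)^*\omega_{FS}$. Moreover
$$V'=p^*V\otimes\OO(-Z)=(\mu\circ p)^*E\otimes L'',$$
and $(\mu\circ p)^*E$ is Nakano semi-positive. Thus Theorem \ref{gap}(2) applies to $V'$.

First take the trivial covering. Theorem \ref{gap}(2) and Proposition \ref{descent} give
\begin{equation}\label{van}
H^q(M',K_{M'}\otimes V)=0\qquad\text{for }q\geq2.
\end{equation}

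Next take the universal cover $\tilde M'$ and a component $\hat X$ of $X\times_{M'}\tilde M'$. The deck group of $\hat X\to X$ is the image of $\pi_1(X)$ in $\pi_1(M')$. A component $F$ of a general fibre of $g\circ p$ maps onto a component $F'$ of a general fibre of $g$. Both are smooth compact curves, so the image of $\pi_1(F)$ has finite index in $\pi_1(F')$. Theorem \ref{fibres}, applied to the Stein factorization of $g$, shows that $\pi_1(F')$ has non-amenable image in $\pi_1(M')$. The same is then true of $\pi_1(F)$.

Hence $V'$ has a gap on $\hat X$ in every degree $q\geq1$. By Proposition \ref{descent}, so does $V$ on $\tilde M'$. Proposition \ref{GVW} and \eqref{van} now give
$$h^0(M',K_{M'}\otimes V)-h^1(M',K_{M'}\otimes V)=\chi(M',K_{M'}\otimes V)>0.\qedhere$$
\end{proof}

A bundle that is Nakano positive on an open set of full measure is Nakano semi-positive everywhere, so (1) contains \cite[Theorem 7.1]{BDT}. The next two remarks show that the hypotheses of (2) cannot be relaxed in the obvious ways. In both, $C$ is a curve of genus at least two and $E$ is the trivial line bundle.

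\begin{rem}\label{sharp}
Let $S$ be a fake projective plane \cite{Mum79}, that is, a compact ball quotient surface with $p_g=q=0$. For $m\geq2$ the manifold $M=S\times C^{m-2}$ is K\"ahler hyperbolic. Let $L$ be the pull-back of an ample bundle on $C^{m-2}$. Then $L$ is semi-ample and $\kappa(M,L)=m-2$, but $H^0(M,K_M\otimes L)=0$ by the K\"unneth formula. So $m-1$ cannot be replaced by $m-2$. Viewing $L$ as a semi-positive bundle, we also see that the positivity at one point cannot be dropped from (1).
\end{rem}

\begin{rem}\label{large}
Let $T$ be an elliptic curve and $M=T\times C^{m-1}$, which has large fundamental group. Let $L$ be the exterior product of a non-trivial torsion bundle on $T$ with an ample bundle on $C^{m-1}$. Then $\kappa(M,L)=m-1$ and $H^0(M,K_M\otimes L)=0$. So (2) fails for manifolds with large fundamental group. In contrast, when $L$ is big and $E$ is trivial, (2) also follows from Corollary \ref{proj} and \cite{Eys99,Tak01}.
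\end{rem}

In Remark \ref{sharp} the Euler characteristic is still positive. This suggests the first of the following questions, neither of which we can answer.

\begin{quest}\label{open}
Let $M$ be K\"ahler topologically hyperbolic. Is $\chi(M,K_M\otimes E)>0$ for every Nakano semi-positive $E$? Does $K_M\otimes L$ have a section for every nef $L$ of numerical dimension $m-1$?
\end{quest}

By Corollary \ref{proj}, the weaker inequality $\chi(M,K_M)\geq0$ is a case of Koll\'ar's conjecture \cite[Conjecture 18.12.1]{Kol95}. Deng and Wang \cite{DW24} proved that conjecture for linear fundamental groups.

\section{Curvature bounds}

In this section $\Delta$ is the non-negative Laplace--Beltrami operator on $\tilde M$, and $\lambda(h)$ is the bottom of the spectrum of $4\Delta+\scal_h$ on $\tilde M$. Clearly
$$\lambda(h)\geq4\tilde\lambda_{0,h}+\min_M\scal_h.$$

\begin{thm}\label{scal}
Let $M$ be projective with $K_M$ pseudoeffective, and let $h$ be a K\"ahler metric on $M$. Then $\lambda(h)\leq0$. Consequently $\min_M\scal_h\leq-4\tilde\lambda_{0,h}$, and equality holds if and only if $h$ is Ricci-flat.
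\end{thm}

When $M$ is simply connected, the first assertion follows from the sign of the total scalar curvature, as in \cite{HW12}. In general we need test functions that decay at infinity. They come from the next proposition, whose proof adapts the $L^{2/k}$ iteration of Berndtsson and P\u aun \cite{BP10}.

\begin{prop}\label{Lp}
There is a Hermitian ample line bundle $A\to M$ with the following property. For every $k\geq2$ there are $p\in(1/k,\,1/k+1/k^2)$ and a non-zero holomorphic section $s$ of $K_M^k\otimes A$ on $\tilde M$ such that $\int_{\tilde M}|s|^{2p}\dvol<\infty$.
\end{prop}

\begin{proof}
We use the H\"ormander--Demailly estimate \cite{Dem82} in the following form. If a singular Hermitian line bundle on $\tilde M$ has curvature at least $c\,\omega$, then every $\db$-closed $L^2$ form $\phi$ of type $(m,1)$ with values in it is equal to $\db v$, for some $v$ with $\|v\|^2\leq c^{-1}\|\phi\|^2$.

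Choose a quasi-plurisubharmonic function $\psi\leq0$ on $M$ such that the metric $|\cdot|^2e^{-\psi}$ on $K_M$ has semi-positive curvature current $T$. Fix $x\in\tilde M$ with $\psi(x)>-\infty$. Fix also a compactly supported function $\varphi$ on $\tilde M$, smooth away from $x$ and equal to $m\log|z|^2$ in coordinates centred at $x$. Choose $A$ so that its curvature $\theta$ satisfies $\theta\geq\omega$ and $\theta+i\partial\db\varphi\geq\omega$.

Now fix $k$. To a holomorphic section $s$ of $K_M^k\otimes A$ on $\tilde M$ we attach the function $S=|s|^2e^{-k\psi}$, and we put $d\nu=e^{\psi}\dvol$. If $pk\geq1$, then $|s|^{2p}\dvol\leq S^p\,d\nu$. So it suffices to find $s\neq0$ with $S\in L^p(\nu)$, for some $p>1/k$ as close to $1/k$ as we like.

\smallskip
\emph{The exponent $p=1$.} The Lelong number of $\psi$ at $x$ is zero, so $e^{-k\psi}$ is integrable near $x$ by Skoda's lemma. Take a local holomorphic frame $e$ of $K_M^k\otimes A$ and a cut-off function $\zeta$, equal to $1$ near $x$ and with small support. Solve $\db v=\db(\zeta e)$ with the weight $e^{-(k-1)\psi-\varphi}$. Then $v(x)=0$, so the holomorphic section $s=\zeta e-v$ is non-zero. It satisfies
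$$\int S\,d\nu=\int|s|^2e^{-(k-1)\psi}\dvol<\infty.$$

\smallskip
\emph{Lowering the exponent.} Let $r$ be the distance from $x$, and set $\chi=e^{-\varepsilon r}$ with $\varepsilon^2=1/(4k)$. Volume grows at most exponentially, so $\chi^{2/\eta}\in L^1(\nu)$ for some $\eta\in(0,1)$.

Suppose that $s\neq0$ and $S\in L^p(\nu)$, with $1/k<p\leq1$. Put
$$q=\max\{1/k,\ (1-\eta)p\}<p.$$
Equip $K_M^{k-1}\otimes A$ with the metric $|\cdot|^2e^{-(k-1)\psi}S^{q-1}$. Its curvature is the sum of $(qk-1)T$, of $q\theta$, and of a positive multiple of the divisor of $s$. So it is at least $\omega/k$. For this metric,
$$\|\chi s\|^2=\int\chi^2S^q\,d\nu,$$
which is finite by H\"older's inequality, because $p/(p-q)\geq1/\eta$.

Solve $\db v=\db(\chi s)$ with $\|v\|^2\leq k\varepsilon^2\|\chi s\|^2<\|\chi s\|^2$. Then $s'=\chi s-v$ is holomorphic and non-zero, and its attached function $S'$ satisfies $\int S'S^{q-1}d\nu<\infty$. With $p'=p/(1+p-q)$, H\"older's inequality gives
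$$\int (S')^{p'}d\nu\leq\Big(\int S'S^{q-1}d\nu\Big)^{p'}\Big(\int S^p\,d\nu\Big)^{1-p'}<\infty.$$

We have $q<p'<p$. Iterating, we get a decreasing sequence of exponents greater than $1/k$. Its limit $p_\infty$ satisfies $p_\infty=\max\{1/k,(1-\eta)p_\infty\}$, so $p_\infty=1/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scal}]
\emph{The inequality $\lambda(h)\leq0$.} Take $s$ and $p$ as in Proposition \ref{Lp}, and set $\phi=|s|^p\in L^2$. Away from the zeros of $s$ we have $-\Delta\log\phi^2=V$, where $V=pk\scal_h-p\,t_A$ and $t_A$ is a multiple of the trace of $\theta$. Thus $|V-\scal_h|\leq C/k$, with $C$ independent of $k$.

For $\delta>0$, the smooth function $\phi_\delta=(|s|^2+\delta)^{p/2}$ satisfies
$$-\Delta\log\phi_\delta^2\geq\frac{|s|^2}{|s|^2+\delta}\,V.$$
Multiply by $\zeta^2\phi_\delta^2$, where $\zeta$ is a compactly supported Lipschitz function, and integrate by parts. This gives
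$$4\int|d(\zeta\phi_\delta)|^2+\int\frac{|s|^2}{|s|^2+\delta}\,V\zeta^2\phi_\delta^2\leq4\int\phi_\delta\,\langle d\zeta,d(\zeta\phi_\delta)\rangle.$$
First let $\delta\to0$. Then let $\zeta\to1$, with $0\leq\zeta\leq1$ and $\|d\zeta\|_\infty\to0$. We obtain $\phi\in W^{1,2}$ and
$$\int\big(4|d\phi|^2+V\phi^2\big)\leq0.$$
Hence $\lambda(h)\leq C/k$ for every $k$, that is, $\lambda(h)\leq0$.

\smallskip
\emph{The case of equality.} If $h$ is Ricci-flat, then $\tilde\lambda_{0,h}=0$ by volume comparison, and equality holds. Conversely, suppose that $\scal_h\geq-4\tilde\lambda_{0,h}$ everywhere.

For a smooth function $f$ on $\tilde M$, put $v=-2\Delta f-|df|^2+\scal_h$. Then $(4\Delta+\scal_h)e^{-f/2}=v\,e^{-f/2}$. So, for compactly supported $\chi$ and $\phi=\chi e^{-f/2}$,
\begin{equation}\label{ground}
\int\big(4|d\phi|^2+\scal_h\phi^2\big)=\int\big(4|d\chi|^2+v\chi^2\big)e^{-f}.
\end{equation}
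Fix a smooth connected domain $\Omega\Subset\tilde M$ mapping onto $M$. Suppose that $df$ is bounded, and that $W\geq0$ is a bounded function with $\inf_{\gamma\in\Gamma}\int_{\gamma\Omega}W>0$. On each $\gamma\Omega$ the weight $e^{-f}$ is constant up to a bounded factor. Applying the Poincar\'e inequality there and summing over $\gamma$, we get
\begin{equation}\label{poinc}
\int\chi^2e^{-f}\leq C\int\big(|d\chi|^2+W\chi^2\big)e^{-f}.
\end{equation}

Now choose $f$ so that $\Delta e^{-f/2}=\tilde\lambda_{0,h}e^{-f/2}$, which is possible by \cite{Sul87}. By the Harnack inequality and elliptic estimates, the derivatives of $f$ of every positive order are bounded. Here $v=4\tilde\lambda_{0,h}+\scal_h\geq0$. If $v\not\equiv0$, then \eqref{ground} and \eqref{poinc} with $W=v$ give $\lambda(h)>0$, contrary to the first part. So $v\equiv0$ and $\scal_h$ is constant.

For small $t>0$ consider the K\"ahler metrics and functions
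$$h_t=h-2t\Ric_h,\qquad f_t=f+t\big(\Delta f+|df|^2-\scal_h\big),$$
and let $v_t$ be the corresponding function. The steady form of Perelman's identity \cite[\S\S1 and 9]{Per02} reads
$$\partial_tv_t\big|_{t=0}=\Delta v+2\langle dv,df\rangle+2W,\qquad W=|\Ric_h+\Hess f|^2.$$
Since $v\equiv0$, we get $v_t=2tW+O(t^2)$, uniformly on $\tilde M$. If $\inf_\gamma\int_{\gamma\Omega}W$ were positive, then \eqref{ground} and \eqref{poinc} for $(h_t,f_t)$ would give $\lambda(h_t)\geq ct-Ct^2>0$ for small $t$. This again contradicts the first part.

The infimum is therefore zero. So suitable translates of $f$, normalized by additive constants, converge smoothly on $\overline\Omega$ to a function $f_\infty$ with $\Ric_h+\Hess f_\infty=0$. For such a steady soliton, the contracted Bianchi identity gives
$$\Delta\scal_h+\langle df_\infty,d\scal_h\rangle=2|\Ric_h|^2.$$
As $\scal_h$ is constant, $\Ric_h$ vanishes on $\Omega$, and hence on $M$.
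\end{proof}

\begin{cor}
Every K\"ahler metric $h$ on a K\"ahler topologically hyperbolic manifold satisfies $\min_M\scal_h<-4\tilde\lambda_{0,h}$.
\end{cor}

\begin{proof}
By Theorem \ref{gentype}, $M$ is projective and $K_M$ is big. In particular $h$ is not Ricci-flat, and Theorem \ref{scal} applies.
\end{proof}

\end{document}
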